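\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\pfa}{\mathcal{A}}
\newcommand{\lang}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Polynomially Ambiguous Probabilistic Automata\\ via Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bell's theorem that strict and non-strict emptiness are undecidable for polynomially ambiguous Probabilistic Finite Automata (PFA), both when the transition matrices commute and when the input comes from a bounded language over two letters. Our automaton stores a polynomial and tosses a fair coin to decide whether to replace it by a finite difference. A two-line induction gives its acceptance probability, and this one automaton settles every case of the theorem. The only outside result needed is the undecidability of Hilbert's tenth problem, on which the original proof also rests.
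\end{abstract}

\section{Introduction}

A Probabilistic Finite Automaton (PFA), as defined by Rabin \cite{Ra63}, is a finite automaton which chooses its initial state and its transitions at random. Such an automaton $\pfa$ accepts each word $w$ with some probability $f_\pfa(w)$. Given a cut-point $\lambda$, the \emph{emptiness problem} asks whether any word satisfies $f_\pfa(w)>\lambda$ (the strict version) or $f_\pfa(w)\geq\lambda$ (the non-strict version).

Emptiness has long been known to be undecidable \cite{NH69,Paz}, and later work has asked how far the model can be restricted before this changes. One may bound the size of the automaton: Rote \cite{Ro25} obtains undecidability with seven states. One may instead bound its \emph{ambiguity}, which is the number of accepting runs as a function of the length of the input. Undecidability was shown for quadratic ambiguity in \cite{FRW17} and for linear ambiguity in \cite{DJ18}.

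A third option is to restrict the input. Bell, Halava and Hirvensalo \cite{BHH13} proved undecidability for words from a letter monotonic language $a_1^*\cdots a_t^*$. They encoded Hilbert's tenth problem into integer matrices and made these stochastic by Turakainen's method \cite{Tu69}, at the price of exponential ambiguity. Bell \cite{Be22} then showed that the restrictions on ambiguity and on the input can be imposed together, even with commuting transition matrices. In contrast, Bell and Semukhin showed that cut-point isolation is decidable on $a_1^*\cdots a_t^*$ \cite{BS20}, and that emptiness is decidable for polynomially ambiguous PFA over one letter \cite{BS23}.

\subsection{Our Contributions}

We give a new proof of the main theorem of \cite{Be22}. In the form stated here, the cut-point is fixed at $\frac12$.

\begin{theorem}[Bell]\label{mainThm}
Let $\bowtie$ be any one of $>$, $\geq$, $<$, $\leq$. Given a polynomially ambiguous rational PFA $\pfa$ over an alphabet $\Sigma$ and a language $\lang$, it is undecidable whether some $w\in\lang$ satisfies $f_\pfa(w)\bowtie\frac12$. This holds in each of the following settings:
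\begin{enumerate}
\item[(a)] $\pfa$ is commutative and $\lang=\Sigma^*$;
\item[(b)] $\pfa$ is commutative, $\Sigma=\{a_1,\ldots,a_t\}$ and $\lang$ is the letter monotonic language $a_1^*\cdots a_t^*$;
\item[(c)] $\Sigma=\{a,b\}$ and $\lang$ is a bounded language of the form $(a^*b^*)^t$.
\end{enumerate}
\end{theorem}

The difficulty is to evaluate a polynomial, with coefficients of both signs, by stochastic matrices which commute and allow few runs. The only earlier proof known to us, that of \cite{Be22}, does this one monomial at a time. It homogenises the polynomial, designs commuting counter matrices with equal row sums, forms Kronecker products for each monomial and takes their direct sum, complementing the blocks of the negative monomials. A three-state gadget then handles strict cut-points, and a further block construction reduces the alphabet to two letters.

We keep the polynomial whole and use it as a state. The average of a polynomial $R(x)$ and its difference $R(x+1)-R(x)$ is $\frac12R(x+1)$. A fair choice between the two therefore increments the argument in expectation, up to a positive factor. The resulting matrices are stochastic by definition, and they commute because differences commute. Since differences lower the degree, there are finitely many states and polynomially many runs. We need no homogenisation, no products or sums of automata, no distinction between positive and negative terms, and no gadget for strictness. The count of runs is explicit, and it also gives the following bound.

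\begin{corollary}\label{degCor}
Theorem~\ref{mainThm} holds for PFA which have $O(k^5)$ runs on every word of length $k$.
\end{corollary}

Several ingredients are borrowed. The use of Hilbert's tenth problem follows \cite{BHH13,Be22}. So does the form of the acceptance probability, a cut-point plus an exponentially damped term, which goes back to \cite{Tu69}. Our induction is a probabilistic reading of Newton's forward difference formula. Finite differences and binomial expansions have been applied to commutative weighted automata by Lopez \cite{Lo25}, for a different purpose. Enlarging the state set to simulate fractional acceptance values is standard, as is avoiding the cut-point so that strict and non-strict emptiness coincide (for the latter, see \cite{Ro25}). Our letter $b$ is a version of the usual cyclic shift for reducing an alphabet, which \cite{Be22} also uses. What we contribute is the automaton on finite differences and the proof that it yields.

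\section{Preliminaries}

\subsection{Finite Differences}

Let $\N=\{0,1,2,\ldots\}$ and $t\geq1$. We write $x=(x_1,\ldots,x_t)$, and denote the unit vectors of $\N^t$ by $e_1,\ldots,e_t$ and the zero vector by $\0$. The degree of $R\in\Z[x]$ is its total degree, with $\deg 0=-1$. The $i$'th \emph{difference} of $R$ is the integer polynomial
\[
(\Delta_iR)(x)=R(x+e_i)-R(x).
\]

\begin{lemma}\label{diffLem}
The maps $\Delta_1,\ldots,\Delta_t$ commute, and $\deg\Delta_iR<\deg R$ whenever $R\neq0$.
\end{lemma}
\begin{proof}
Both $\Delta_i\Delta_jR$ and $\Delta_j\Delta_iR$ equal $R(x+e_i+e_j)-R(x+e_i)-R(x+e_j)+R(x)$. The degree drops because $R(x+e_i)$ and $R(x)$ have the same terms of highest degree.
\end{proof}

We also use the \emph{rotation} $\rho(x)=(x_t,x_1,\ldots,x_{t-1})$. It is linear, $\rho^t$ is the identity, and $\rho^{i-1}(e_1)=e_i$ for $1\leq i\leq t$. The polynomials $R\circ\rho$ and $R$ have the same degree.

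\subsection{Probabilistic Finite Automata (PFA)}

A rational PFA $\pfa=(u,\{M_a \mid a\in\Sigma\},v)$ consists of an initial distribution $u$ on a finite set of states, a row stochastic matrix $M_a$ for each letter, and the $0/1$ indicator vector $v$ of a set of final states. All entries are rational. The word $w=w_1\cdots w_k$ is accepted with probability
\[
f_\pfa(w)=u^TM_{w_1}\cdots M_{w_k}v.
\]
We call $\pfa$ \emph{commutative} if the matrices $M_a$ commute pairwise. A language is \emph{bounded} if it is contained in $z_1^*\cdots z_m^*$ for some words $z_1,\ldots,z_m$, and \emph{letter monotonic} if these words can be taken to be distinct letters.\footnote{The formal definition in \cite{Be22} allows a letter to be repeated. Under that definition, the language in Theorem~\ref{mainThm}(c) is letter monotonic as well.}

\subsection{PFA Ambiguity}

A \emph{run} on $w_1\cdots w_k$ is a sequence of states $q_0,\ldots,q_k$ with $u_{q_0}>0$ and $(M_{w_j})_{q_{j-1},q_j}>0$ for all $1\leq j\leq k$. It is \emph{accepting} if $q_k$ is final. A PFA is \emph{polynomially ambiguous} if the number of accepting runs on $w\in\Sigma^*$ is bounded by a polynomial in $|w|$.

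\subsection{Hilbert's Tenth Problem}

We reduce from the following problem, whose undecidability is due to Matiyasevich, following work of Davis, Putnam and Robinson.

\begin{theorem}[\cite{Mat}]\label{h10}
No algorithm decides, given $t\geq1$ and $P\in\Z[x_1,\ldots,x_t]$, whether $P(n)=0$ for some $n\in\N^t$.
\end{theorem}

\section{Cut-point languages from finite differences}

We build one PFA over the alphabet $\{a_1,\ldots,a_t,b\}$, in which $a_i$ increments the $i$'th variable and $b$ rotates the variables. Keeping only $a_1,\ldots,a_t$ gives the commutative automaton, and keeping only $a_1$ and $b$ gives the binary one. A reader interested in the commutative case alone may ignore $b$ and $\rho$ throughout.

\subsection{Proof of Theorem~\ref{mainThm}}

\begin{proof}
Given $P\in\Z[x_1,\ldots,x_t]$, let $Q=1-2P^2$ and $d=\deg Q$. On $\N^t$, the polynomial $Q$ is positive at the zeros of $P$ and negative everywhere else.

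\medskip
\noindent\textbf{The automaton.}
Let $S$ be the smallest set of polynomials which contains $Q$ and is closed under $\Delta_1,\ldots,\Delta_t$ and $R\mapsto R\circ\rho$. By Lemma~\ref{diffLem}, each nonzero member of $S$ arises from $Q$ by at most $d$ differences, interleaved with blocks of fewer than $t$ rotations. Hence $S$ is finite and computable. Choose an integer $C\geq1$ with $|R(\0)|\leq C$ for all $R\in S$.

The states of $\pfa$ are the pairs $(R,\theta)$ with $R\in S$ and $\theta\in\{1-C,\ldots,C\}$.
\begin{itemize}
\item The automaton starts in $(Q,\theta)$, with $\theta$ chosen uniformly. It never changes $\theta$.
\item On reading $a_i$, it keeps $R$ or replaces $R$ by $\Delta_iR$, each with probability $\frac12$.
\item On reading $b$, it replaces $R$ by $R\circ\rho$.
\item The state $(R,\theta)$ is final if $R(\0)\geq\theta$.
\end{itemize}

\noindent\textbf{Commutativity and ambiguity.}
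We have $M_{a_i}=\frac12(I+D_i)$, where $D_i$ is the $0/1$ matrix of the map $(R,\theta)\mapsto(\Delta_iR,\theta)$. These maps commute by Lemma~\ref{diffLem}, so $M_{a_1},\ldots,M_{a_t}$ commute.

A run on a word $w$ is determined by $\theta$ and the set of positions at which a letter $a_i$ changes the state. Each such change lowers $\deg R$, while all other steps preserve it. The degree starts at $d$ and is never below $-1$, so there are at most $d+1$ such positions. Thus $w$ has at most
\begin{equation}\label{runs}
2C\,(|w|+1)^{d+1}
\end{equation}
runs, accepting or not.

\medskip
\noindent\textbf{The acceptance probability.}
Let $\ell(w)$ be the number of letters of $w$ other than $b$, and define $\nu(w)\in\N^t$ by
\[
\nu(\varepsilon)=\0,\qquad \nu(a_iw)=\nu(w)+e_i,\qquad \nu(bw)=\rho(\nu(w)).
\]
Let $E(R,w)$ be the expected constant term of the stored polynomial after reading $w$, starting from $R\in S$. We claim that
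\[
E(R,w)=2^{-\ell(w)}R(\nu(w)).
\]
For the empty word both sides are $R(\0)$. If the claim holds for $w$ and all $R\in S$, then it holds for $a_iw$ and $bw$, because
\begin{align*}
E(R,a_iw)&=\tfrac12E(R,w)+\tfrac12E(\Delta_iR,w)=2^{-\ell(w)-1}R(\nu(w)+e_i),\\
E(R,bw)&=E(R\circ\rho,w)=2^{-\ell(w)}R(\rho(\nu(w))).
\end{align*}
The stored polynomial $R$ is independent of $\theta$, and exactly $C+R(\0)$ of the $2C$ values of $\theta$ make $(R,\theta)$ final. Therefore
\begin{equation}\label{value}
f_\pfa(w)=\frac{C+E(Q,w)}{2C}=\frac12+\frac{Q(\nu(w))}{2^{\ell(w)+1}\,C}.
\end{equation}
So $f_\pfa(w)>\frac12$ if $P(\nu(w))=0$, and $f_\pfa(w)<\frac12$ otherwise.

\medskip
\noindent\textbf{Restricting the alphabet and the input.}
For every $n=(n_1,\ldots,n_t)\in\N^t$,
\[
\nu(a_1^{n_1}\cdots a_t^{n_t})=n
\qquad\text{and}\qquad
\nu(a_1^{n_1}b\,a_1^{n_2}b\cdots a_1^{n_t}b)=\sum_{i=1}^tn_i\,\rho^{i-1}(e_1)=n.
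\]
For (a) and (b), restrict $\pfa$ to the letters $a_1,\ldots,a_t$, which makes it commutative. For (c), restrict it to the letters $a=a_1$ and $b$. In each setting the automaton is polynomially ambiguous by~\eqref{runs}, and $\nu$ maps $\lang$ onto $\N^t$. Hence, for $\bowtie$ equal to $>$ or $\geq$, some $w\in\lang$ satisfies $f_\pfa(w)\bowtie\frac12$ if and only if $P$ has a zero in $\N^t$. This is undecidable by Theorem~\ref{h10}. Complementing the set of final states replaces $f_\pfa$ by $1-f_\pfa$ and leaves the matrices and the bound~\eqref{runs} unchanged, which settles $<$ and $\leq$.
\end{proof}

\begin{example}
Let $t=1$ and $P=x-1$. On each letter $a_1$, the stored polynomial advances with probability $\frac12$ along the chain
\[
Q=-2x^2+4x-1\ \longrightarrow\ -4x+2\ \longrightarrow\ -4\ \longrightarrow\ 0.
\]
After $a_1^n$ its expected constant term is $2^{-n}\bigl(-1+2n-4\binom n2\bigr)=2^{-n}Q(n)$. With $C=4$, the four polynomials lead to acceptance with probabilities $\frac38$, $\frac68$, $0$ and $\frac48$. The words $\varepsilon$, $a_1$ and $a_1^2$ are thus accepted with probabilities $\frac38$, $\frac9{16}$ and $\frac{15}{32}$. The cut-point is exceeded only at the root $n=1$.
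\end{example}

\subsection{Proof of Corollary~\ref{degCor}}

\begin{proof}
We apply Skolem's classical reduction of the degree (see \cite{Mat}). While $P$ has a monomial of degree at least three, replace a factor $x_ix_j$ of that monomial by a new variable $y$, and add the equation $y-x_ix_j=0$. This ends with a system $P_1=\cdots=P_m=0$ of degree at most two, which is solvable over $\N$ exactly when the original equation is. The polynomial $Q=1-2(P_1^2+\cdots+P_m^2)$ is positive at the solutions and negative at all other tuples of natural numbers, so the proof above applies to it. Now $d\leq4$, and \eqref{runs} is at most $2C(|w|+1)^5$.
\end{proof}

\section{Conclusion}

Every case of Theorem~\ref{mainThm} follows from the formula~\eqref{value} and the count~\eqref{runs}. Bell \cite{Be22} asks whether emptiness for commutative PFA is already undecidable at quadratic ambiguity. Corollary~\ref{degCor} reaches degree five and does not answer that question. It would also be interesting to know how many letters are needed for undecidability when the matrices commute, since our reduction to two letters gives up commutativity, as does the original one.

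\end{document}
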